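# Navier–Stokes Hydrodynamics of a Single Quantum Particle Without Truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viscous hydrodynamics has been obtained for one quantum particle by truncating a moment expansion of the high-temperature Caldeira–Leggett master equation. We derive it from the particle–bath Hamiltonian, with no truncation and with explicit error bounds. For a free particle, the deviations from Fick's law, the Newtonian stress law and linear drag are controlled by the remainder of a Green–Kubo integral. For an Ohmic bath with a Drude cutoff they vanish exponentially in time, to all orders in gradients, at any coupling and any positive temperature. The viscosity has no quantum correction, while the pressure and the drag share one quantum factor. For anharmonic potentials we prove bounds that lie below the viscous terms at small Knudsen number and high temperature. Finally, we show that accuracy $\delta$ on a time window $[t_0,t_1]$ requires, and is attained with, asymptotically $(t_1/2\pi t_0)\ln(1/\delta)$ bath oscillators.

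## I. Introduction

Fluid-like behavior in small collision systems has made it pressing to understand how few degrees of freedom hydrodynamics needs [1]. Open quantum systems are a natural setting for this question. Recent work relates their hydrodynamics to strong-to-weak symmetry breaking [2], and derives stochastic probe dynamics from thermal field theory [3].

Zhou, Hippert, Mullins and Noronha [4] studied the smallest example, one particle obeying the Caldeira–Leggett master equation [5]. They expanded the logarithm of its density matrix about the diagonal and discarded the cubic term. This gives transient fluid equations whose first-order limit is a Navier–Stokes system with drag. Their derivation assumes high temperature, weak damping and a memoryless bath. It has no error estimate, and it was tested on a Gaussian solution. They left open the case of a finite bath.

Several earlier results are closely related. The high-friction expansion of the classical Kramers equation is due to Titulaer and others [6]. The viscosity $mnD/2$ of classical Brownian particles appears in the work of Drossinos and Reeks on shear flow [7]. Quantum Navier–Stokes equations have been obtained by formal Chapman–Enskog expansions of model Wigner equations [8]. Exact closures of classical linear kinetic equations are generally nonlocal in space [9]. The propagator of linear quantum Brownian motion is known exactly, and so are its diffusion constant and equilibrium velocity variance [10–12]. Finally, there are error bounds for approximating a given bath by finitely many modes [13]. To our knowledge, none of these works bounds the error of the local, nonlinear Navier–Stokes laws under the quantum Hamiltonian dynamics, or determines the smallest bath for which they hold.

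In this paper we do both. We find an operator identity for the thermal state whose lowest moments are Fick's law, the Newtonian stress law and the drag law. Higher moments never enter, so there is no hierarchy to close. The identity is a quantum form of Gaussian integration by parts. Its classical relatives are Tweedie's formula [14] and the mixed position–velocity gradients of hypocoercivity theory [15]. Its remainder is a symmetric logarithmic derivative in the sense of Helstrom [16].

Section II defines the model and the hydrodynamic fields. Section III derives the general error bounds (Theorem 1). Section IV evaluates them for an Ohmic bath and compares them with the transient equations of Ref. [4]. Section V determines the minimal bath size (Theorem 2), and Section VI concludes. The longer estimates are in the appendices.

## II. The Caldeira–Leggett Hamiltonian and Its Hydrodynamic Fields

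### A. Hamiltonian and initial states

We consider a particle in three dimensions coupled to $N$ isotropic oscillators,

$$
H=H_0+V(x),\qquad H_0=\frac{p^2}{2m}+\sum_{\alpha=1}^N\left[\frac{p_\alpha^2}{2m_\alpha}+\frac{m_\alpha\omega_\alpha^2}{2}(y_\alpha-x)^2\right].\tag{1}
$$

We write $v=p/m$, $F=-\nabla V$, $\beta=1/k_BT\in(0,\infty)$ and $\lambda=\hbar/\sqrt{2mk_BT}$. In the *free case*, $V=0$. In the *confined case*,

$$
V(x)=\tfrac12\,x\cdot Wx+\int e^{ik\cdot x}\,\hat V(dk),\qquad \kappa=\|W\|+\int|k|^2\,|\hat V|(dk).\tag{2}
$$

Here $V$ is real, $W$ is a positive definite matrix, and $|\hat V|$ has finite moments of all orders. This class contains nonconvex multiwell potentials. In the free case we set $\kappa=0$.

Following Refs. [10,11], we prepare the system by acting on the joint thermal state with a particle operator $A$:

$$
\rho(0)=A\rho_\beta A^\dagger,\qquad \rho_\beta\propto e^{-\beta H},\qquad \operatorname{Tr}\rho(0)=1.\tag{3}
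$$

In the confined case, $\operatorname{Tr}\rho_\beta=1$, and $A$ and its iterated commutators with $x$ and $p$ are bounded. In the free case $\rho_\beta$ is not normalizable, and $A$ either has a Schwartz kernel or is multiplication by a Schwartz function.

The choice $A\propto|\psi\rangle\langle\psi|$ puts the particle in an arbitrary Schwartz state $\psi$. Superpositions with negative Wigner functions are therefore included. In both cases

$$\Psi=e^{-iHt/\hbar}A\rho_\beta^{1/2}$$

has a Schwartz kernel, which justifies the integrations by parts below.

Let $\|O\|_\beta=\|O\rho_\beta^{1/2}\|_{\rm HS}$, where HS denotes the Hilbert–Schmidt norm. We characterize the preparation by a length $L$ and a velocity $U$ such that, for every unit vector $e$,

$$
\|[e\cdot p,A]\|\le\frac{\hbar}{2L},\qquad \|[e\cdot x,A]\|\le\frac{\hbar}{2mU}.\tag{4}
$$

The norm in Eq. (4) is $\|\cdot\|_\beta$ in the free case and the operator norm in the confined case. If $A$ depends only on $x$, we may take $U=\infty$.

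### B. The Green–Kubo remainder

In normal coordinates,

$$
H_0=\tfrac12\sum_{k=0}^N(P_k^2+\Omega_k^2Q_k^2),\qquad x=\sum_kc_kQ_k,\qquad v=\sum_kc_kP_k,\tag{5}
$$

with $\Omega_0=0$. The weights $w_k=mc_k^2$ sum to one. Conversely, $Q_k-mc_kx$ and $P_k-c_kp$ contain only bath variables. We denote the total momentum by $\mathcal P$.

Let $\Theta(\omega)=(\hbar\omega/2)\coth(\beta\hbar\omega/2)$ and $\Theta_k=\Theta(\Omega_k)$. Define

$$
C(t)=\sum_kw_k\cos\Omega_kt,\qquad C_q(t)=\frac1m\sum_kw_k\Theta_k\cos\Omega_kt,\tag{6}
$$

together with $G(t)=\int_0^tC$ and $\mathcal D(t)=\int_0^tC_q$. The function $C_q+i\hbar\dot C/2m$ is the equilibrium velocity autocorrelation of the free particle. The velocity variance is $\sigma^2=C_q(0)$, and we put $\chi=m\sigma^2/k_BT\ge1$.

For any trial diffusion constant $D>0$, set $\mu=D/k_BT$, $\Gamma=\sigma^2/D$ and

$$
\Delta(t)=D-\mathcal D(t)-\frac{i\hbar}{2m}C(t),\qquad Y(t)=\dot\Delta(t)+\Gamma\Delta(t).\tag{7}
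$$

If $C\to0$ and $D=\mathcal D(\infty)$, then $\Delta(t)$ is the integral of the velocity autocorrelation from $t$ to infinity.

### C. Balance laws and constitutive defects

We regard $\Psi$ as a function of $x$ with values in a Hilbert space that holds all its other variables. The density, current and force per unit mass and volume are

$$
n=\|\Psi(x)\|^2,\qquad J_i=nu_i=\operatorname{Re}\langle\Psi(x),v_i\Psi(x)\rangle,\qquad g_i=\langle\Psi(x),\dot v_i\Psi(x)\rangle.\tag{8}
$$

Here $\dot v=(i/\hbar)[H,v]$ depends only on positions. The fields $n$ and $J$ are the first two velocity moments of the reduced Wigner function, and we call the next moment $\Pi_{ij}$. The Schrödinger equation gives the exact balance laws

$$
\partial_tn+\partial_iJ_i=0,\qquad \partial_tJ_j+\partial_i\Pi_{ij}=g_j.\tag{9}
$$

We measure departures from the constitutive laws by three defects:

$$
\begin{aligned}
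\mathcal J_i&=J_i-\mu nF_i+D\,\partial_in,\\
\mathcal S_{ij}&=\Pi_{ij}-nu_iu_j-\sigma^2n\,\delta_{ij}+Dn\,\partial_iu_j,\\
\mathcal F_i&=g_i+\Gamma\,(J_i-\mu nF_i).
\end{aligned}\tag{10}
$$

The product $n\partial_iu_j$ means $\partial_iJ_j-u_j\partial_in$, with $u=0$ where $n=0$. In these terms the momentum balance reads

$$
\begin{aligned}
\partial_t(mnu)+\nabla\cdot(mn\,u\otimes u)={}&\chi\,(-k_BT\nabla n+nF)-m\Gamma nu\\
&+\nabla\cdot\big[\eta\,(\nabla u+\nabla u^{\mathsf T})\big]+m\mathcal F-m\nabla\cdot\mathcal S^{\rm sym},
\end{aligned}\tag{11}
$$

where $\eta=mnD/2$. Without its last two terms, Eq. (11) is the compressible Navier–Stokes equation with drag. Our task is to bound the defects.

## III. Viscous Hydrodynamics Without Truncation

### A. An identity for the thermal state

Introduce the vector operators

$$
K=\sum_kc_k\Theta_kQ_k-D\mathcal P,\qquad K'=\sum_kc_k\Theta_kP_k,
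$$

$$
B=\frac{v-\mu F}{2}-\frac{i}{\hbar}K,\qquad B'=\frac{\dot v}{2}-\frac{i}{\hbar}K'.\tag{12}
$$

Up to bath variables, $K=m\sigma^2x-Dp$ and $K'=\sigma^2p$. Hence

$$
[K_i,x_j]=i\hbar D\delta_{ij},\qquad [K_i,v_j]=i\hbar\sigma^2\delta_{ij},\qquad [K'_i,x_j]=-i\hbar\sigma^2\delta_{ij}.\tag{13}
$$

We claim that

$$
B\rho_\beta+\rho_\beta B^\dagger=\tfrac12\{r,\rho_\beta\},\qquad B'\rho_\beta+\rho_\beta B'^\dagger=\tfrac12\{r',\rho_\beta\},\tag{14}
$$

where the Hermitian remainders obey

$$
\|r_i\|_\beta\le\varrho\equiv\frac{\kappa\lambda}{2}\Big(\mu+\frac{\beta\hbar}{m}\Big),\qquad \|r'_i\|_\beta\le\frac{\kappa\lambda}{2m}.\tag{15}
$$

In the free case, the Wigner function of $\rho_\beta$ is proportional to $\prod_k\exp[-(P_k^2+\Omega_k^2Q_k^2)/2\Theta_k]$. Differentiating it gives

$$
\tfrac12\{P_k,\rho_\beta\}=\frac{i\Theta_k}{\hbar}[Q_k,\rho_\beta],\qquad \tfrac12\{\Omega_k^2Q_k,\rho_\beta\}=-\frac{i\Theta_k}{\hbar}[P_k,\rho_\beta].
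$$

Since $[\mathcal P,\rho_\beta]=0$, Eq. (14) follows with $r=r'=0$. The confined case is proved in Appendix A.

Because $\rho_\beta$ is stationary, Eq. (14) also holds for the Heisenberg operators $B(t)$ and $r(t)$. Multiply it by $A$ on the left and $A^\dagger$ on the right, and move $B(t)$ past $A$. Returning to the Schrödinger picture, we obtain

$$
B_i\rho(t)+\rho(t)B_i^\dagger=\Phi_i\Psi^\dagger+\Psi\Phi_i^\dagger,\qquad \Phi_i=e^{-iHt/\hbar}\Big([B_i(t),A]+\tfrac12Ar_i(t)\Big)\rho_\beta^{1/2}.\tag{16}
$$

For a Hermitian particle observable $O$, this says that

$$
\Big\langle\tfrac12\{O,v_i-\mu F_i\}\Big\rangle+\frac i\hbar\big\langle[K_i,O]\big\rangle=2\operatorname{Re}\langle O\Psi,\Phi_i\rangle_{\rm HS}.\tag{17}
$$

We define $\Phi'_i$ as in Eq. (16), with $B'+\Gamma B$ and $r'+\Gamma r$ in place of $B$ and $r$.

### B. Zeroth moment: Fick's law and the drag force

Take $O=\varphi(x)$ in Eq. (17) and in its analog for $B'+\Gamma B$. Using Eq. (13) and $\Gamma D=\sigma^2$, we find

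$$
\mathcal J_i(x)=2\operatorname{Re}\langle\Psi(x),\Phi_i(x)\rangle,\qquad \mathcal F_i(x)=2\operatorname{Re}\langle\Psi(x),\Phi'_i(x)\rangle.\tag{18}
$$

Thus $\int\mathcal J_i^2/n\le4\|\Phi_i\|_{\rm HS}^2$ and $\int\mathcal F_i^2/n\le4\|\Phi'_i\|_{\rm HS}^2$.

### C. First moment: the viscous stress

Now take $O=\frac12\{v_j,\varphi(x)\}=\varphi v_j-(i\hbar/2m)\partial_j\varphi$. The left-hand side of Eq. (17) becomes

$$
\int\varphi\,\big(\Pi_{ij}-\mu F_iJ_j-\sigma^2n\delta_{ij}+D\partial_iJ_j\big).
$$

The bracket equals $\mathcal S_{ij}+u_j\mathcal J_i$, so the external force drops out of the stress law. Subtracting $u_j\mathcal J_i$ by means of Eq. (18) gives

$$
\int\varphi\,\mathcal S_{ij}=2\operatorname{Re}\Big\langle\varphi\,(v_j-u_j)\Psi-\frac{i\hbar}{2m}(\partial_j\varphi)\Psi,\ \Phi_i\Big\rangle_{\rm HS}.\tag{19}
$$

Moreover,

$$\|(v_j-u_j)\Psi\|_{\rm HS}^2=\langle v_j^2\rangle-\int nu_j^2\le\bar v^2,\qquad \bar v^2\equiv\max_j\langle v_j^2\rangle.$$

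The nonlinear stress defect is therefore controlled by the same vector $\Phi_i$ as Fick's law. No lower bound on $n$ is needed.

### D. Loss of memory and the error bounds

It remains to estimate $[B(t),A]$. Let $Z$ be linear in the canonical variables. Under $H_0$, let $R(t)$ be the coefficient of the initial $p$ in $Z(t)$. The coefficient of the initial $x$ is then $m\dot R(t)$. The potential acts as a force on the particle, and the initial bath variables commute with $A$. Duhamel's formula therefore gives

$$
[Z(t),A]=m\dot R(t)[x,A]+R(t)[p,A]+\int_0^tR(t-s)[F(s),A]\,ds.\tag{20}
$$

For $Z=x,\ v,\ K,\ K'$, the kernels are $R=G/m,\ C/m,\ \mathcal D-D,\ C_q$, respectively. Consequently,

$$
2[B(t),A]=\frac{2i}{\hbar}\Big(m\dot\Delta(t)[x,A]+\Delta(t)[p,A]+\int_0^t\Delta(t-s)[F(s),A]\,ds\Big)-\mu[F(t),A].\tag{21}
$$

The same formula holds for $B'+\Gamma B$, with $Y$ in place of $\Delta$ and $(\chi-1)/m$ in place of $\mu$.

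In the confined case we bound the force commutator as in Lieb–Robinson estimates for anharmonic lattices [17]. Let $X(s)=\sup_e\|[e\cdot x(s),A]\|$. This is locally bounded, because $x(s)$ is a linear operator plus a bounded one. The inequality $\|[e^{ik\cdot x(s)},A]\|\le|k|X(s)$ implies $\|[e\cdot F(s),A]\|\le\kappa X(s)$. Equation (20) with $Z=x$ and Gronwall's inequality then give, for $s\le t$,

$$
\frac2\hbar\|[e\cdot F(s),A]\|\le\Xi(s)\equiv\frac\kappa m\Big(\frac1U+\frac{\bar G}{L}\Big)e^{\kappa\bar Gs/m},\qquad \bar G=\max_{[0,t]}|G|.\tag{22}
$$

Inserting Eqs. (15), (21) and (22) into Eq. (16) bounds $\Phi$ and $\Phi'$. We have proved the following result.

**Theorem 1.** *For every finite bath, $T>0$, preparation (3), $D>0$ and $t\ge0$, and for every test function $\varphi$,*

$$
\Big(\int\frac{\mathcal J_i^2}{n}\Big)^{1/2}\le\varepsilon,\qquad \Big(\int\frac{\mathcal F_i^2}{n}\Big)^{1/2}\le\varepsilon',\qquad \Big|\int\varphi\,\mathcal S_{ij}\Big|\le\varepsilon\Big(\bar v\|\varphi\|_\infty+\frac{\hbar}{2m}\|\partial_j\varphi\|_\infty\Big).\tag{23}
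$$

*In the free case,*

$$
\varepsilon=\frac{|\Delta(t)|}{L}+\frac{|\dot\Delta(t)|}{U},\qquad \varepsilon'=\frac{|Y(t)|}{L}+\frac{|\dot Y(t)|}{U}.\tag{24}
$$

*In the confined case, one adds to these, respectively,*

$$
\begin{gathered}
\int_0^t|\Delta(t-s)|\,\Xi(s)\,ds+\frac{\hbar\mu}{2}\Xi(t)+\|A\|\varrho,\\
\int_0^t|Y(t-s)|\,\Xi(s)\,ds+\frac{\hbar(\chi-1)}{2m}\Xi(t)+\|A\|\Big(\frac{\kappa\lambda}{2m}+\Gamma\varrho\Big).
\end{gathered}\tag{25}
$$

Since $\int n=1$, the first two bounds also hold for the $L^1$ norms of $\mathcal J_i$ and $\mathcal F_i$. The third resolves the stress down to the de Broglie length.

The factor $\bar v$ is also under control. In the free case, Eq. (17) with $O=v_i$ gives $\bar v^2\le\sigma^2+\varepsilon\bar v$, so $\bar v\le\sigma+\varepsilon$. In the confined case, take $A=1$ in the same equation and use $\langle\{v_i,F_i\}\rangle_\beta=0$, which follows from time reversal. This gives $\|v_i\|_\beta\le\sigma+\varrho$, and hence

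$$
\bar v\le\|A\|(\sigma+\varrho)+\max_j\|[v_j(t),A]\|.\tag{26}
$$

## IV. The Ohmic Bath

The bath enters Theorem 1 only through the measure $\sum_kw_k\delta_{\Omega_k}$. For the Ohmic bath of Ref. [4], with damping constant $\gamma$ and Drude cutoff $\omega_c$, this measure has density [11]

$$
w(\omega)=\frac2\pi\,\frac{2\gamma\omega_c^2}{(\omega^2+z_+^2)(\omega^2+z_-^2)},\qquad \omega>0,\tag{27}
$$

where $z_\pm$ are the roots of $z^2-\omega_cz+2\gamma\omega_c=0$.

Take finite baths whose measures converge weakly to Eq. (27), together with their second moments. Appendix C shows that such baths exist. All the kernels in Theorem 1 then converge locally uniformly in time. The statements in this section refer to this limit, taken at fixed $t$.

### A. Free particle at any coupling and temperature

Let $\nu_l=2\pi l/\beta\hbar$, and choose $D=\mathcal D(\infty)=\pi w(0)k_BT/2m$. The coefficients in Eq. (11) are then

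$$
D=\frac{k_BT}{2m\gamma},\qquad \eta=\frac{nk_BT}{4\gamma},\qquad \Gamma=2\gamma\chi,\qquad \chi=1+\sum_{l\ge1}\frac{4\gamma\omega_c}{\nu_l^2+\nu_l\omega_c+2\gamma\omega_c}.\tag{28}
$$

The last expression is the known equilibrium velocity variance [11].

Extending $w$ to an even function, we have

$$
\dot\Delta(t)=-\frac1{2m}\int_{-\infty}^\infty w(\omega)\,\frac{\hbar\omega}{1-e^{-\beta\hbar\omega}}\,e^{-i\omega t}\,d\omega,\qquad \Delta(\infty)=0.
$$

The integrand is $O(|\omega|^{-3})$, and its poles in the lower half-plane are $-iz_\pm$ and $-i\nu_l$. Shifting the contour shows that $\Delta$, $\dot\Delta$ and $\ddot\Delta$ decay exponentially. Theorem 1 therefore gives

$$
\varepsilon,\ \varepsilon'=O(e^{-zt})\qquad\text{for every } z<\min\{\operatorname{Re}z_\pm,\ 2\pi k_BT/\hbar\}.\tag{29}
$$

The viscous stress itself decays only as a power of time. To see this, let $s_i=\partial_i\ln n$, let $\varsigma^2$ be the variance of $x_i$, and use the norm of $L^2(n\,dx)$. Theorem 1 states that $\|u_i+Ds_i\|\le\varepsilon$. It follows that $\dot\varsigma\le D/\varsigma+\varepsilon$, and so $\varsigma^2\le(2D+o(1))t$. The Cramér–Rao inequality $\|s_i\|\ge1/\varsigma$ then gives, with no sum over $i$,

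$$
\int2\eta\,\partial_iu_i\ \ge\ mD\,\|s_i\|\big(D\|s_i\|-\varepsilon\big)\ \ge\ (1-o(1))\frac{mD}{2t}.\tag{30}
$$

The Newtonian stress law thus has an exponentially small *relative* error. No power-law corrections of Burnett type remain.

The true density also stays close to an exact Navier–Stokes solution. Let $\tilde n$ solve $\partial_t\tilde n=D\nabla^2\tilde n$ with $\tilde n(t_0)=n(t_0)$, and put $\tilde u=-D\nabla\ln\tilde n$. Substitution shows that $(\tilde n,\tilde u)$ solves Eq. (11) with zero defects. Solutions of this form are familiar from viscous shallow-water theory [18]. Since $\partial_tn=D\nabla^2n-\nabla\cdot\mathcal J$, the heat kernel estimate gives

$$
\|n(t)-\tilde n(t)\|_1\le3\int_{t_0}^t\frac{\varepsilon(s)\,ds}{\sqrt{\pi D(t-s)}}=O(e^{-zt_0}),\tag{31}
$$

uniformly in $t\ge t_0$.

Equation (28) shows which findings of Ref. [4] survive in the quantum regime. The viscous stress is the one found there, with no correction from $\hbar$ or the cutoff. Because $\eta$ depends on position, it must be kept inside the divergence in Eq. (11). The ideal gas law does not survive: the pressure is $\chi nk_BT$, and the drag is enhanced by the same factor.

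### B. Comparison with the transient equations

Consider the classical Markovian limit, in which $\chi=1$, and perturbations proportional to $e^{ikx+st}$. The Kramers equation has the exact solution

$$\exp\Big[-\frac{mv^2}{2k_BT}+ik\Big(x-\frac{v}{2\gamma}\Big)-Dk^2t\Big].$$

The longitudinal Navier–Stokes modes satisfy $(s+Dk^2)(s+2\gamma)=0$, so they reproduce this diffusive mode at every $k$. The transient equations of Ref. [4] instead give

$$
s(s+2\gamma)+2\gamma Dk^2\Big(1+\frac{2s}{s+4\gamma}\Big)=0,\qquad s=-Dk^2+\frac{D^3k^6}{8\gamma^2}+O(k^8).\tag{32}
$$

At late times, the Navier–Stokes equations are therefore more accurate than the second-order truncation from which they were obtained.

Theorem 1 also explains the Gaussian example of Ref. [4]. We may choose $D=\mathcal D(t)$ separately at each time. For $A=a(x)$, Eq. (24) then gives $\varepsilon=\hbar|C(t)|/2mL$, which vanishes classically. In the Markovian limit, $\mathcal D(t)=(1-e^{-2\gamma t})\mathcal D(\infty)$. The factor $1-e^{-2\gamma t}$ found there between the exact and Navier–Stokes stresses thus holds for every such initial density profile.

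### C. Anharmonic potentials

We now evaluate the confined bounds in the usual Caldeira–Leggett regime, $16\gamma\le\omega_c\le k_BT/\hbar$, with $D$ as in Eq. (28). Define

$$
v_T=\sqrt{k_BT/m},\qquad \mathrm{Kn}=\frac{v_T}{2\gamma L},\qquad \theta=\frac{2\hbar\gamma}{k_BT}.
$$

Let $A=a(x)$. Assume that $\mathrm{Kn}\le1$, and that $\|A\|$, $\kappa L^2/k_BT$ and $Dt/L^2$ are bounded by fixed constants. This allows order-one departures from the equilibrium density, a potential varying by $k_BT$ over the length $L$, and evolution over the diffusive time.

For $\|\varphi\|_\infty\le1$ and $\|\nabla\varphi\|_\infty\le1/\lambda$, Appendix B gives

$$
\begin{aligned}
\|\mathcal J_i\|_1&\lesssim\frac DL\Big(e^{-2\gamma t}+\mathrm{Kn}^2+\theta\,\mathrm{Kn}\Big),\\
\Big|\int\varphi\,\mathcal S_{ij}\Big|&\lesssim\frac{D^2}{L^2}\Big(\frac{e^{-2\gamma t}}{\mathrm{Kn}}+\mathrm{Kn}+\theta\Big),\\
\|\mathcal F_i\|_1&\lesssim\frac{D^2}{L^3}\Big(\frac{e^{-2\gamma t}}{\mathrm{Kn}^2}+\frac{\gamma}{\omega_c}+\frac{\theta}{\mathrm{Kn}}\Big).
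\end{aligned}\tag{33}
$$

The implied constants depend only on the three fixed constants above.

The prefactors are the natural sizes of the current, the viscous stress and the viscous force. Suppose that $\theta\ll\mathrm{Kn}\ll1$ and $\gamma\ll\omega_c$. After an initial layer of duration of order $\gamma^{-1}\ln(1/\mathrm{Kn})$, both error terms in Eq. (11) then lie below the scale of its viscous term.

## V. How Many Oscillators Are Needed?

We return to the free particle and keep $N$ finite. A preparation carries the velocity scale

$$
v_A=\frac{\hbar}{2m}\Big(\frac1L+\frac1{Ut_0}\Big).
$$

We call a bath *$\delta$-accurate* on $[t_0,t_1]$ if there is a constant $D>0$ for which Eq. (23) holds with

$$\varepsilon=\delta v_A,\qquad \varepsilon'=\delta v_A/t_0,$$

for every preparation and every time in the window. Let $N_{\min}$ be the size of the smallest such bath, with its masses and frequencies chosen freely. Put $\mathcal R=t_1/t_0$.

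### A. Lower bound

Take $A=a(x)e^{imv_0x_1/\hbar}$, with $a$ a real centered Gaussian. By parity, the mean velocity comes entirely from the kick, so $\int\mathcal J_1=\langle v_1(t)\rangle=C(t)v_0$. As $a$ widens, we may let $v_A\to|v_0|$. Every $\delta$-accurate bath therefore satisfies

$$
|C(t)|\le\delta\qquad(t_0\le t\le t_1).\tag{34}
$$

We use the sharp Remez inequality of Tikhonov and Yuditskii [19]. It states the following. If a trigonometric polynomial of degree at most $b$ has modulus at most one outside a subset of $[0,2\pi)$ of measure $s\in(0,2\pi)$, then its modulus is everywhere at most $\mathsf T_{2b}(\sec(s/4))$. Here $\mathsf T_n$ is the Chebyshev polynomial.

Let $\mathcal R\ge2$ and let $b$ be a positive integer. Set $h=t_0/b$ and $M=\lfloor b\mathcal R\rfloor$, and suppose that $M\delta<1$. We compare three $M\times M$ matrices.

1. The matrix with entries $C((j-l)h)$ has rank at most $2N+1$, by Eq. (6).
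2. Deleting its entries with $|j-l|\ge b$ changes it by at most $M\delta$ in norm, by Eq. (34).
3. Changing two corner blocks, of total rank at most $2b$, turns this banded matrix into a circulant. Its eigenvalues are $f(2\pi j/M)$, where $f(\phi)=\sum_{|l|<b}C(lh)e^{il\phi}$.

It follows that $|f|>M\delta$ at no more than $2N+1+2b$ of the points $2\pi j/M$.

The set where $|f|>M\delta$ consists of at most $2b$ arcs. If its measure is $s$, it contains at least $Ms/2\pi-2b$ of those points. Hence

$$2N+1\ge\frac{Ms}{2\pi}-4b.$$

The mean of $f$ is $C(0)=1$, so $\max|f|\ge1$. If $s<2\pi$, the Remez inequality gives

$$\frac1{M\delta}\le\exp\big[2b\operatorname{arcosh}\sec(s/4)\big].$$

With $y=\ln(1/M\delta)/2b$, we obtain

$$\frac s4\ge\arccos(\operatorname{sech}y)\ge y-\frac{y^3}{6}.$$

This also holds trivially if $s=2\pi$. Therefore

$$
2N+1\ge\frac{2M}{\pi}\Big(y-\frac{y^3}{6}\Big)-4b.\tag{35}
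$$

Let $\mathcal R\to\infty$ and $\ln(1/\delta)/\ln\mathcal R\to\infty$, and choose $b=\lceil\mathcal R^{1/3}\ln(1/\delta)\rceil$. Then $y\to0$, $\ln M=o(\ln(1/\delta))$ and $b=o(\mathcal R\ln(1/\delta))$. Equation (35) becomes

$$N\ge(1-o(1))\,\frac{\mathcal R}{2\pi}\ln\frac1\delta.$$

### B. A bath that attains the bound

The matching bath uses Dolph's weights from antenna design [20]. Fix $\epsilon\in(0,1/2)$, and set

$$t_p=t_0+t_1,\qquad t_*=(1-\epsilon)t_0,\qquad \delta_1=\delta^{1+\epsilon}.$$

Choose

$$
C(t)=\frac{\mathsf T_{2N}\big(x_0\cos(\pi t/t_p)\big)}{\mathsf T_{2N}(x_0)},\qquad x_0=\sec\frac{\pi t_*}{t_p},\qquad N=\Big\lceil\frac{t_p}{2\pi t_*}\ln\frac2{\delta_1}\Big\rceil.\tag{36}
$$

This function has the form (6), with $\Omega_k=2\pi k/t_p$. Appendix C shows that it comes from a Hamiltonian of the form (1), and that this bath is $\delta$-accurate in the limit stated below. Since $\epsilon$ is arbitrary, the upper and lower bounds agree.

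**Theorem 2.** *Let $\mathcal R\to\infty$ and $\delta\to0$ in such a way that*

$$
\ln\mathcal R+\ln\frac{t_0}{\beta\hbar}\ \ll\ \ln\frac1\delta\ \ll\ \frac{t_0}{\beta\hbar}.
$$

*Then*

$$
N_{\min}=(1+o(1))\,\frac{t_1}{2\pi t_0}\,\ln\frac1\delta.\tag{37}
$$

*The lower bound needs only $\mathcal R\to\infty$ and $\ln\mathcal R\ll\ln(1/\delta)$, and it holds at every temperature.*

If we define an effective relaxation time by $\delta=e^{-t_0/\tau}$, Eq. (37) reads $N_{\min}\simeq t_1/2\pi\tau$. Each oscillator sustains hydrodynamics for a further $2\pi$ relaxation times, and no choice of masses and frequencies does better.

## VI. Conclusions

The Navier–Stokes description of a quantum Brownian particle proposed in Ref. [4] follows from the Hamiltonian without a closure assumption. For a free particle in a Drude bath, it holds up to exponentially small errors at any coupling and positive temperature, once the pressure and drag are multiplied by $\chi$. The proof does not assume that the density matrix is nearly diagonal. The quantity that controls the error is the memory of the velocity, measured by $\Delta(t)$. The same quantity determines how large the bath must be.

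The results have definite limits. The bath is harmonic, and the initial state is a local preparation of the joint thermal state. For $V\ne0$, the potential must belong to the class (2), and the bound grows exponentially beyond the diffusive time. In that case we have shown that it resolves the viscous terms only in the high-temperature regime of Section IV C. Time-uniform bounds for anharmonic potentials and the extension to interacting baths are not addressed here.

## Appendix A: The Thermal Identity With a Potential

Let $h_a$ be the eigenvalues of $H$ and $\rho_a$ their Gibbs weights. Fix a Cartesian component, and consider the $(a,b)$ matrix element of each operator, with $\hbar\omega=h_a-h_b$. The Heisenberg equations become

$$
P_k=i\omega Q_k,\qquad(\Omega_k^2-\omega^2)Q_k=c_kF,\qquad i\omega\mathcal P=F.
$$

Also $\rho_b-\rho_a=(\rho_a+\rho_b)\tanh(\beta\hbar\omega/2)$. Writing $\Theta=\Theta(\omega)$, this implies

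$$\frac i\hbar[O,\rho_\beta]_{ab}=\frac{i\omega}{\Theta}\cdot\frac12\{O,\rho_\beta\}_{ab}.$$

Equation (14) therefore holds with the matrix elements

$$
r=v-\mu F-\frac{i\omega}{\Theta}K=-\Big(\mu s+\frac{i\omega\xi}{\Theta}\Big)F,\qquad r'=\dot v-\frac{i\omega}{\Theta}K'=\frac{\omega^2\xi}{\Theta}F,\tag{A1}
$$

where

$$
s=1-\frac{k_BT}{\Theta},\qquad \xi=\sum_kc_k^2\,\frac{\Theta-\Theta_k}{\omega^2-\Omega_k^2}.
$$

At a resonance $\omega^2=\Omega_k^2$, both $\Theta-\Theta_k$ and $c_kF_{ab}$ vanish. The quotient may then be replaced by its limit.

The expansion

$$
\Theta(\omega)=k_BT\Big[1+2\sum_{l\ge1}\frac{\omega^2}{\omega^2+\nu_l^2}\Big]\tag{A2}
$$

shows that each quotient in $\xi$ is positive and decreases with $\Omega_k^2$. Hence $0\le\omega^2\xi/\Theta\le s/m$.

Put $y=\beta\hbar\omega/2$. From $y\coth y\le1+y^2/3$ we get $s\le\frac13y\tanh y$. Together with $s\le\min(1,y^2/3)$, this gives

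$$
s^2\le\tfrac13\,y\tanh y,\qquad \frac{s^2}{\omega^2}\le\frac{\beta^2\hbar^2}{36}\,y\tanh y.
$$

The remaining sum is fixed by the $f$-sum rule:

$$
\sum_{ab}\frac{\rho_a+\rho_b}{2}\,y\tanh y\,|F_{ab}|^2=\frac\beta4\big\langle[F,[H,F]]\big\rangle_\beta=\frac{\beta\hbar^2}{4m}\big\langle|\nabla F|^2\big\rangle_\beta\le\frac{\lambda^2\kappa^2}{2}.
$$

For Hermitian $O$ we have $\|O\|_\beta^2=\sum_{ab}\frac12(\rho_a+\rho_b)|O_{ab}|^2$. Therefore

$$
\|r\|_\beta^2\le\frac{\lambda^2\kappa^2}{6}\Big(\mu^2+\frac{\beta^2\hbar^2}{12m^2}\Big),\qquad \|r'\|_\beta^2\le\frac{\lambda^2\kappa^2}{6m^2}.
$$

These imply Eq. (15), with constants independent of the bath.

## Appendix B: Estimates for the Drude Bath

For any bath, Eq. (A2) gives

$$
C_q=v_T^2\,(C-\mathsf k*\ddot C),\qquad \mathsf k(t)=\sum_{l\ge1}\frac{e^{-\nu_l|t|}}{\nu_l},\qquad \int\mathsf k=\frac{\beta^2\hbar^2}{12}.\tag{B1}
$$

For the Drude bath,

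$$
C(t)=\frac{z_+e^{-z_-|t|}-z_-e^{-z_+|t|}}{z_+-z_-}.
$$

In the regime of Section IV C, we have $2\gamma\le z_-\le4\gamma$, $z_+-z_-\ge\omega_c/\sqrt2$ and $\theta\le2\gamma/\omega_c$. Thus $C>0$ and $\bar G\le1/2\gamma$. Moreover, each of $C$, $|\dot C|/\gamma$ and $|\ddot C|/\gamma\omega_c$ is $\lesssim e^{-2\gamma|t|}$. Since $\nu_1\ge4\gamma$, convolution with $\mathsf k$ multiplies these bounds by $O(\beta^2\hbar^2)$. In particular,

$$\chi-1=-(\mathsf k*\ddot C)(0)\lesssim\theta.$$

Let $I(t)=\int_t^\infty C$. Direct substitution gives $2\gamma I-C=\dot C/\omega_c$. Therefore

$$
\Delta=v_T^2\,(I+\mathsf k*\dot C)-\frac{i\hbar}{2m}C,
$$

$$
Y=v_T^2\Big[\frac{\dot C}{\omega_c}+\mathsf k*(\ddot C+2\gamma\dot C)\Big]-\frac{i\hbar}{2m}(\dot C+2\gamma C)+2\gamma(\chi-1)\Delta.
$$

Using $\hbar/m=\theta D$, we obtain

$$
|\Delta|\lesssim De^{-2\gamma t},\qquad |Y|\lesssim v_T^2\,\frac{\gamma}{\omega_c}\,e^{-2\gamma t}.
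$$

The assumptions on $\kappa$ and $t$ give $\Xi\lesssim D/L^3$. Since $\lambda/L=\theta\,\mathrm{Kn}/\sqrt2$, we also have

$$\varrho\lesssim\frac DL\,\theta\,\mathrm{Kn},\qquad \frac{\kappa\lambda}{m}\lesssim\frac{D^2}{L^3}\,\frac{\theta}{\mathrm{Kn}}.$$

Equation (20) gives $\|[v_j(t),A]\|\lesssim\hbar/mL\le v_T$, so Eq. (26) yields $\bar v\lesssim v_T$. Substituting these estimates into Eqs. (23)–(25), with $v_T=D/(L\,\mathrm{Kn})$, proves Eq. (33).

## Appendix C: Construction of Finite Baths

**Realization.** The equations of motion for $H_0$ give

$$
\phi(\zeta)\equiv\sum_k\frac{w_k}{\zeta+\Omega_k^2}=\frac1\zeta\Big[1+\sum_\alpha\frac{m_\alpha}{m}\frac{\omega_\alpha^2}{\zeta+\omega_\alpha^2}\Big]^{-1}.\tag{C1}
$$

Conversely, take positive weights summing to one and frequencies $0=\Omega_0<\dots<\Omega_N$. The function $\phi$ decreases between its poles, so it has $N$ simple negative zeros $-\omega_\alpha^2$. The function $1/(\zeta\phi)$ is regular at zero and tends to one at infinity. Its residues at the zeros of $\phi$ are $1/(\zeta\phi')>0$. These residues define positive masses for which Eq. (C1) holds.

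**Positivity of the weights in Eq. (36).** Taylor's formula gives

$$
\mathsf T_{2N}(x_0y)=\sum_{j=0}^{2N}\frac{(x_0-1)^j}{j!}\,y^j\,\mathsf T_{2N}^{(j)}(y).
$$

Nonnegative combinations of Chebyshev polynomials are preserved by differentiation and by multiplication by $y$. The last term is a positive multiple of $y^{2N}$, which contains every even Chebyshev polynomial up to degree $2N$ with a positive coefficient. Hence all $w_k>0$.

**Decay of the kernels.** Since $\operatorname{arcosh}\sec y\ge y$, we have $\mathsf T_{2N}(x_0)\ge1/\delta_1$. On the interval $[t_0-\epsilon t_0,\,t_1+\epsilon t_0]$, the argument of $\mathsf T_{2N}$ in Eq. (36) lies in $[-1,1]$. Markov's inequality for derivatives of polynomials then gives

$$
|C^{(j)}|\lesssim(N^2/t_p)^j\,\delta_1,\qquad 0\le j\le3.
$$

At all other times, $|C^{(j)}|\le\Omega_N^j$.

The fraction of the mass of $\mathsf k$ outside $[-\epsilon t_0,\epsilon t_0]$ is at most $e^{-2\pi\epsilon t_0/\beta\hbar}$. In the limit of Theorem 2, this is eventually smaller than $\delta_1$. By Eq. (B1),

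$$|C_q|+t_0|\dot C_q|\lesssim v_T^2N^6\delta_1\qquad\text{on }[t_0,t_1].$$

**Choice of $D$.** Take $D=\mathcal D(t_p/2)$. On the window, $|\mathcal D(t)-D|\le t_1\max|C_q|$.

Only the zero mode contributes to an integral over half a period, so $D=v_T^2\int_0^{t_p/2}C$. Now $C\ge\cos\Omega_Nt$ for $t\le\pi/2\Omega_N$, and $C\ge-\delta_1$ everywhere. Since $N\delta_1\to0$, we eventually have $D\ge v_T^2/2\Omega_N$.

Also $\beta\hbar\Omega_N\to0$, so $\sigma^2\le2v_T^2$ and $\Gamma\le4\Omega_N$.

**Accuracy.** Combining these bounds, there is an absolute constant $c$ such that, on $[t_0,t_1]$,

$$
\frac{2m}{\hbar}\max\big\{|\Delta|,\ t_0|\dot\Delta|,\ t_0|Y|,\ t_0^2|\dot Y|\big\}\lesssim\Big(\frac{Nt_0}{\beta\hbar}\Big)^c\delta_1=\delta^{1+\epsilon-o(1)}.
$$

This is eventually below $\delta$. By Eq. (24), the bath is $\delta$-accurate, which completes the proof of Theorem 2.
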